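\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Herm}{{\rm Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eff}{{\rm eff}}
\begin{document}

\begin{center}
{\Large \bf Composition of copies forces a single metric in
non-stationary quasi-Hermitian quantum theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

In J. Phys. A: Math. Theor. 56 (2023) 038001, Znojil suggested that
quasi-Hermiticity might extend standard quantum theory once the
inner-product metric is allowed to vary. We examine the suggestion
for a linear family of Hamiltonians in which every member may have a
metric of its own. Three points are made. The first is a no-go
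theorem in which a common metric is derived rather than assumed. If
$4\lceil\log_2 n\rceil+5$ interacting copies of an irreducible
$n$-level system always have real energies, then one constant metric
serves the whole family. Irreducibility is not needed if the metrics
of the composite are uniformly bounded. Secondly, two copies suffice
for generic systems, and this number is optimal. A version with a
three-level probe covers a class of unbounded Hamiltonians. Thirdly,
composition is indispensable: an isolated system with a variable
metric can have energies which no linear family of self-adjoint
operators reproduces.

\newpage

\section{Introduction}

Alase, Karuvade and Scandolo \cite{AKS} proved that a
finite-dimensional system whose observables are quasi-Hermitian with
respect to a given metric is equivalent to a standard quantum system.
In his comment \cite{Comment}, Znojil argued that the question of an
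extension remains open, mainly because the metric $\Theta(t)$ may
change together with the Hamiltonian $H(t)$. The reply \cite{Reply}
pointed out that in finite dimensions each such process is a standard
one, written in a time-dependent basis. The infinite-dimensional case
was left open there.

The argument of \cite{Reply} treats one process at a time. A
controlled system, however, has a whole family of Hamiltonians
$H(x)=\sum_j x_jH_j$, linear in the control fields. A change of basis
which depends on $x$ need not preserve this linearity, so such a
family may have no standard counterpart. We show that this does
happen for isolated systems, and that it cannot happen once
sufficiently many copies of the system are allowed to interact.

\section{The absence of composable extensions\label{results}}

A {\em metric\/} for a matrix $H$ is a matrix $\Theta>0$ such that
$H^\dagger\Theta=\Theta H$. It exists if and only if $H$ is
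diagonalizable with real spectrum, and $H$ is then called
quasi-Hermitian. By a {\em family\/} we mean a real linear space $V$
of complex $n\times n$ matrices containing $I$. Examples are the
Hermitian matrices $\Herm(n)$ and the real symmetric matrices
$\Sym(n)$. We use four successively stronger properties. A family is
\begin{itemize}
\item {\em unbroken\/} if every $H\in V$ has real spectrum;
\item {\em quasi-Hermitian\/} if every $H\in V$ has some metric
$\Theta(H)$;
\item {\em uniform\/} if these metrics can be chosen so that
$c^{-1}I\le\Theta(H)\le cI$, with $c$ independent of $H$;
\item {\em standard\/} if one metric serves all $H\in V$.
\end{itemize}
Uniformity is automatic when $\Theta(H)$ can be chosen continuous on
the unit sphere of the traceless members of $V$. In general it is
equivalent to
\begin{equation}\label{kappa}
\kappa=\sup_{H\in V}\|e^{\ii H}\|<\infty .
\end{equation}
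Indeed, uniformity gives $\kappa\le c$. Conversely, the time average
of $(e^{\ii tH})^\dagger e^{\ii tH}$ is a metric lying between
$\kappa^{-2}I$ and $\kappa^2I$.

The non-stationary formalism \cite{Comment,timedep} needs only a
smooth metric $\Theta(t)=\Omega^\dagger(t)\Omega(t)$ along a path
$H(t)\in V$. The wave functions then evolve unitarily under
$G=H-\Sigma$, where $\Sigma=\ii\Omega^{-1}\dot\Omega$. For a standard
family one can take $\Sigma=0$ for all paths at once, and the
stationary analysis of \cite{AKS} applies.

We add one postulate, the usual rule for interactions. If two systems
have the families $V$ and $W$, then the Hamiltonians of the composite
include $V\otimes W$, the real span of the Kronecker products
$A\otimes B$ with $A\in V$ and $B\in W$. The metrics of the composite
need not be products, and they may depend on all of the couplings.

\begin{theorem}\label{main}
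Let $V$ be a quasi-Hermitian family of $n\times n$ matrices, and let
$N=4\lceil\log_2n\rceil+5$.
\begin{enumerate}
\item[(a)] $V^{\otimes N}$ is unbroken if and only if, in some basis,
all members of $V$ are block upper triangular with Hermitian diagonal
blocks. For irreducible $V$ this means that $V$ is standard.
\item[(b)] $V^{\otimes N}$ is uniform if and only if $V$ is standard.
\end{enumerate}
\end{theorem}

Irreducibility, i.e., the absence of a nontrivial common invariant
subspace, is the customary assumption of the theory \cite{SGH}. Even
without it, (a) shows that the energies of any number of copies are
those of a Hermitian model.

Usually far fewer copies are needed. Call $V$ {\em generic\/} if it
contains a matrix $A$ with $n$ distinct real eigenvalues and a matrix
$B$ such that, in an eigenbasis of $A$, no off-diagonal entry of $B$
vanishes and the diagonal part of $B$ is not a linear combination of
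$I$ and $A$. This requires $n\ge3$.

\begin{theorem}\label{two}
For a generic family the following are equivalent: $V$ is standard;
$V\otimes V$ is unbroken; $V\otimes\Sym(3)$ is unbroken.
\end{theorem}

The three-level probe also works in infinite dimensions. There, by a
metric for $H$ we mean a bounded and boundedly invertible $\Theta>0$
for which $\Theta^{1/2}H\Theta^{-1/2}$ is self-adjoint.

\begin{theorem}\label{infinite}
Let $H_0$ be an unbounded operator which has a metric, compact
resolvent and simple eigenvalues $a_1,a_2,\ldots$\,. Let ${\cal B}$
be a real linear space of bounded operators containing $I$. Assume
that for each $q\ne1$ some $B\in{\cal B}$ has $B_{1q}\ne0$ in the
biorthogonal eigenbasis of $H_0$. Then $H_0$ and all members of
${\cal B}$ share a metric if and only if
\[
\sup\left\{\|e^{\ii(\lambda H_0\otimes I+M)}\|\,:\
\lambda\in\mathbb{R},\ M\in{\cal B}\otimes\Sym(3)\right\}<\infty .
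\]
\end{theorem}

Several earlier results are close to these. It is known that two
quasi-Hermitian observables need not share a metric, and conditions
for their compatibility were studied in \cite{coex,mutual}. Bender
and Jones \cite{BJ} found, in solvable models, that coupling a
PT-symmetric system to a Hermitian one produces complex energies
above a critical strength. In the theory of differential equations,
uniform and standard families correspond to strongly hyperbolic and
symmetrizable systems. These notions agree for $n=2$ but not for
$n=3$ \cite{Lax,Strang,Oshime}.

The closest mathematical result is Vol\v{c}i\v{c}'s triangular form
for the pencils which are stable on matrix tuples \cite{Volcic}. In
physical terms it presupposes a standard, fully controllable probe as
large as the system. Theorem~\ref{main} presupposes no standard
system at all, and the tests in Theorems~\ref{two} and~\ref{infinite}
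use a number of copies, or of probe levels, which does not grow with
the dimension. To our knowledge these three theorems are new.

\section{The method of resonances\label{method}}

All three proofs tune a few levels of the composite into resonance
and examine the effective Hamiltonian. This device is familiar from
Hamiltonian simulation \cite{CMP}. Here it has to be used before any
common inner product is available.

\begin{lemma}\label{pert}
Let $K$ be quasi-Hermitian, let $\Pi$ be its spectral projector for
the eigenvalue $0$, and let $M_\eff$ be the restriction of
$\Pi M\Pi$ to $\ker K$. If $M+\lambda K$ has real spectrum for all
real $\lambda$, then so has $M_\eff$. If
$\|e^{\ii(M+\lambda K)}\|\le\kappa$ for all real $\lambda$, then
$\|e^{\ii M_\eff}\|\le\kappa$. The latter assertion also holds for
a self-adjoint $K$ with compact resolvent and a bounded $M$.
\end{lemma}

\begin{proof}
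Let $\Pi_\lambda$ be the total projector of $K+M/\lambda$ for the
eigenvalues near $0$. Since the eigenvalue $0$ of $K$ is semisimple,
we have $\Pi_\lambda\to\Pi$ and
$M_\lambda:=(M+\lambda K)\Pi_\lambda\to\Pi M\Pi$ in norm as
$\lambda\to\infty$ \cite[II.2.3 and VII.1.3]{Kato}. The first
assertion follows from the continuity of eigenvalues. The second
follows from
$e^{\ii(M+\lambda K)}\Pi_\lambda=e^{\ii M_\lambda}\Pi_\lambda$.
\end{proof}

We say that a family $U$ {\em simulates\/} a family $U'$ if there are
a quasi-Hermitian $K\in U$ and a subspace $S\subset\ker K$ with a
fixed basis such that every member of $U'$ is the restriction to $S$
of some $M_\eff$, $M\in U$, which leaves $S$ invariant. Applying
Lemma~\ref{pert} to $I\otimes K$ and using (\ref{kappa}) we obtain
the following rule.
\begin{quote}
$(*)$ Let $U$ simulate $U'$ and let $Y$ be any family. If
$Y\otimes U$ is unbroken, or uniform, then so is $Y\otimes U'$.
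\end{quote}

\subsection{Copies as a probe: proof of Theorem \ref{main}}

The main step is to find a standard two-level system inside two
copies of an arbitrary non-commutative one.

\begin{lemma}\label{rebit}
Let $V$ be a non-commutative quasi-Hermitian family such that
$V\otimes V$ is unbroken. Then $V\otimes V$ simulates $\Sym(2)$.
\end{lemma}

\begin{proof}
Call $A\in V$ regular if its number of distinct eigenvalues is
maximal in $V$. Its eigenvalues cannot split under small
perturbations within $V$. Hence the regular matrices form an open
set, on which the distinct eigenvalues $a_p$ and their projectors
$P_p$ are analytic. Let $A$ be regular and $B\in V$. As
$A+\varepsilon B$ is diagonalizable,
$(A+\varepsilon B-a_p(\varepsilon))P_p(\varepsilon)=0$.
Differentiating at $0$ and multiplying by $P_p$ on the left we get
\begin{equation}\label{scalar}
P_pBP_p=\beta_pP_p\,,\qquad \beta_p=a_p'(0)\in\mathbb{R}.
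\end{equation}
Second-order perturbation theory \cite[II.2.2]{Kato} gives
\begin{equation}\label{second}
a_p''(0)=\frac{2}{\tr P_p}\sum_{q\ne p}
\frac{\tr(P_pBP_qB)}{a_p-a_q}\,.
\end{equation}

Suppose that $\tr(P_pBP_qB)=0$ for all regular $A$, all $B\in V$ and
all $p\ne q$. Near a fixed regular $A_0$ the functions $a_p$ then
have zero Hessian. Being homogeneous, they agree there with real
linear forms $\ell_p$. The polynomial identity
$\prod_p(C-\ell_p(C))=0$ holds near $A_0$, and hence on all of $V$.
For $A$ near $A_0$ and $B\in V$ it follows that
\[
\prod_p\bigl(A+zB-\ell_p(A)-z\ell_p(B)\bigr)=0
\]
for all real $z$, and therefore for all complex $z$. The real numbers
$\ell_p(A)$ are distinct, so the numbers $\ell_p(A)+z\ell_p(B)$ are
distinct for non-real $z$. Thus $A+zB$ is diagonalizable for non-real
$z$. For real $z$ it is diagonalizable by assumption, and so is $B$.
By the Motzkin--Taussky theorem \cite{MT}, two matrices commute if all
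of their complex linear combinations are diagonalizable. Since the
matrices near $A_0$ span $V$, the family is commutative, a
contradiction.

We may therefore fix a regular $A$, a matrix $B\in V$ and $p\ne q$
with $\tr(P_pBP_qB)\ne0$. Then $P_pBP_qBP_p$ has an eigenvector
$u=P_pu$ with an eigenvalue $\mu\ne0$. Put $u'=P_qBu$, so that
$P_pBu'=\mu u$ and $u'\neq0$. The matrix
\[
K=(A\otimes I+I\otimes A-a_p-a_q)+c\,(A\otimes A-a_pa_q)
\]
is quasi-Hermitian for real $c$. An unordered pair of numbers is
determined by its sum and product. Hence
$\Pi=P_p\otimes P_q+P_q\otimes P_p$ for all but finitely many $c$.
Let $S$ have the basis $u\otimes u'$, $u'\otimes u$. By
(\ref{scalar}), the following two operators preserve $S$ and act on
it as
\[
(A\otimes I)_\eff=\begin{pmatrix}a_p&0\\0&a_q\end{pmatrix},\qquad
(B\otimes B)_\eff=\begin{pmatrix}\beta_p\beta_q&\mu\\
\mu&\beta_p\beta_q\end{pmatrix}.
\]
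Lemma~\ref{pert} shows that $\mu$ is real. Together with $I$, these
matrices span $\Sym(2)$.
\end{proof}

\begin{lemma}\label{code}
$\Sym(2)^{\otimes2s}$ simulates $\Sym(2^s)$, and $\Sym(k)$ simulates
$\Herm(d)$ whenever $2d\le k$.
\end{lemma}

\begin{proof}
Let $\mathbb{F}$ be the field with $2^s$ elements. Label the product
basis by bit strings, identified with the elements of
$\mathbb{F}\times\mathbb{F}$. We use the classical Sidon set
${\cal C}=\{(x,x^3):x\in\mathbb{F}\}$ \cite{Lindstrom}. For $x\ne y$
the sums $x+y$ and $x^3+y^3=(x+y)^3+xy(x+y)$ determine $xy$, and hence
$\{x,y\}$. Thus a pair of distinct elements of ${\cal C}$ is
determined by its sum.

The family $\Sym(2)^{\otimes2s}$ contains all real diagonal matrices.
Take for $K$ the diagonal projector whose kernel $S$ is spanned by
the vectors $|c\rangle$, $c\in{\cal C}$. The family also contains
every shift $|c\rangle\mapsto|c+e\rangle$, which is a tensor product
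of identities and Pauli matrices $\sigma_x$. For $e=c+c'$ with
distinct $c,c'\in{\cal C}$, the effective shift is exactly
$|c\rangle\langle c'|+|c'\rangle\langle c|$. These matrices and the
diagonal ones span $\Sym(2^s)$.

For the second assertion take $K=0$. A Hermitian matrix $X+\ii Y$,
with $X$ and $Y$ real, is the restriction of the real symmetric matrix
$\left(\begin{smallmatrix}X&-Y\\Y&X\end{smallmatrix}\right)\oplus0$
to the vectors $(\xi,-\ii\xi,0)$, $\xi\in\mathbb{C}^d$.
\end{proof}

It remains to use the probe. The first half of the next lemma is a
variant of the result of \cite{Volcic}, which is also proved by
separation. We include a direct argument.

\begin{lemma}\label{probe}
If $V\otimes\Herm(d)$ is unbroken for all $d\le n$, then $V$ has the
triangular form of Theorem~\ref{main}(a). If these families are
quasi-Hermitian, then $V$ is standard.
\end{lemma}

\begin{proof}
We identify $A\otimes X^T$ with the map $\Psi\mapsto A\Psi X$ on
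matrices. Bring $V$ to block triangular form with irreducible
diagonal blocks. Let $W$ be the family formed by one such block, of
size $d$, and let $A_1,\ldots,A_g$ span $W$. The family
$W\otimes\Herm(d)$ is unbroken. Consider the real subspace
\[
{\cal L}=\Bigl\{\sum_j\ii\,(A_jZ_j-Z_jA_j^\dagger)\,:\
Z_j\in\Herm(d)\Bigr\}\subset\Herm(d).
\]
Suppose that it contains some $R>0$. Then
$\sum_jA_jZ_j=Z_0-\ii R/2$ with a Hermitian $Z_0$. In terms of the
Hermitian matrices $X_j=R^{-1/2}Z_jR^{-1/2}$ this reads
\[
\sum_{j\geq1}A_jR^{1/2}X_j-R^{1/2}X_0=-\tfrac{\ii}{2}\,R^{1/2}.
\]
So a member of $W\otimes\Herm(d)$ has the eigenvalue $-\ii/2$, which
is impossible. Hence ${\cal L}$ misses the open cone of positive
definite matrices. By separation, some nonzero $\Theta\ge0$ is
orthogonal to ${\cal L}$ in the trace inner product. This means that
$\Theta A_j=A_j^\dagger\Theta$ for all $j$. The kernel of $\Theta$ is
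then invariant under $W$, so $\Theta>0$. Conjugation by
$\Theta^{1/2}$ makes the block Hermitian.

For the second assertion we remove the off-diagonal blocks one column
at a time. The hypothesis passes to invariant subspaces. By induction
it is thus enough to treat a family spanned by
\[
A_j=\begin{pmatrix}a_j&T_j\\0&b_j\end{pmatrix},\qquad j=1,\ldots,g,
\]
with Hermitian blocks $a_j$ and $b_j$ of sizes $n_1$ and $n_2$. We
need a matrix $F$ with $T_j=a_jF-Fb_j$ for all $j$, because
conjugation by
$\left(\begin{smallmatrix}I&F\\0&I\end{smallmatrix}\right)$ then
removes every $T_j$. By linear duality, $F$ exists provided that, for
all complex $n_2\times n_1$ matrices $Z_j$,
\begin{equation}\label{dual}
\sum_jZ_ja_j=\sum_jb_jZ_j\quad\Longrightarrow\quad
\sum_j\tr(T_jZ_j)=0 .
\end{equation}
Assume the equality on the left and denote its common value by
$-Z_0$. Put $A_0=I$ and
\[
X_j=\begin{pmatrix}0&Z_j^\dagger\\Z_j&0\end{pmatrix},\qquad
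{\cal M}\Psi=\sum_{j\ge0}A_j\Psi X_j .
\]
The map ${\cal M}$ is diagonalizable by hypothesis. Splitting $\Psi$
into its upper $n_1$ and lower $n_2$ rows gives
${\cal M}=\left(\begin{smallmatrix}{\cal M}_1&{\cal T}\\
0&{\cal M}_2\end{smallmatrix}\right)$, where ${\cal M}_1$ is Hermitian
in the trace inner product. The block rows $v=(I,0)$ and $w=(0,I)$
satisfy ${\cal M}_1v=0$ and ${\cal M}_2w=0$, by the choice of $Z_0$.
As ${\cal M}$ is diagonalizable, $w$ lifts to a vector in its kernel.
That is, ${\cal M}_1y+{\cal T}w=0$ for some $y$. Taking the inner
product with $v$ we get
$0=\langle v,{\cal T}w\rangle=\sum_j\tr(T_jZ_j)$, which proves
(\ref{dual}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The triangular form with Hermitian diagonal blocks passes to tensor
powers, and so does the existence of a common metric. This proves
both ``if'' statements.

Conversely, let $V^{\otimes N}$ be unbroken. If $V$ is commutative,
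it is simultaneously diagonalizable with real eigenvalues, and hence
standard. Otherwise Lemma~\ref{rebit} applies, since
$V\otimes V\otimes I\subset V^{\otimes N}$. Put
$s=\lceil\log_2n\rceil+1$, so that $N=1+4s$ and $2^s\ge2n$. We apply
$(*)$ to each of the $2s$ pairs of copies in turn, and then twice more
with Lemma~\ref{code}. This shows that
\[
V\otimes\Sym(2)^{\otimes2s},\qquad V\otimes\Sym(2^s),\qquad
V\otimes\Herm(d)\quad(d\le n)
\]
are unbroken, and that they are uniform if $V^{\otimes N}$ is.
Lemma~\ref{probe} completes the proof.
\end{proof}

\subsection{Three resonant levels: proofs of Theorems \ref{two}
and \ref{infinite}}

We need two elementary facts. The first is a small instance of the
known relation between stable determinants and Hermitian matrices
\cite{AV}.

\begin{lemma}\label{three}
(i) Let a $3\times3$ matrix $m$ have fixed nonzero off-diagonal
entries, and real spectrum for every real choice of its diagonal.
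Then $m_{pq}m_{qp}>0$ for $p\ne q$, and
$|m_{12}m_{23}m_{31}|=|m_{21}m_{32}m_{13}|$.

(ii) Let $f$ and $g$ be nonzero complex-valued linear forms on a real
vector space, with $fg\ge0$ everywhere. Then $f=\theta\bar g$ for a
constant $\theta>0$.
\end{lemma}

\begin{proof}
(i) Set $m_{pp}=m_{qq}=0$ and send the third diagonal entry to
infinity. Lemma~\ref{pert} gives $m_{pq}m_{qp}>0$. Put
$w=m_{12}m_{23}m_{31}$ and $w'=m_{21}m_{32}m_{13}$. Then $ww'>0$.
Also $w+w'$ is real, being the determinant for zero diagonal. Hence
$w$ and $w'$ are either complex conjugate, and we are done, or real
and of equal sign. In the latter case we may assume them positive,
replacing $m$ by $-m$ if necessary. Choose $v_p>0$ with
$v_pv_q=\sqrt{m_{pq}m_{qp}}$ for $p\neq q$, and set $m_{pp}=v_p^2$.
The principal minors of order two then vanish, and
\[
\det(m-z)=z^2(|v|^2-z)+\bigl(\sqrt w-\sqrt{w'}\bigr)^2 .
\]
If $w\ne w'$, this cubic is positive for $z\le|v|^2$ and has negative
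derivative for $z>|v|^2$. It then has two non-real zeros, a
contradiction.

(ii) Factoring out the common kernel we may assume finite dimension.
Since $fg=\bar f\bar g$, unique factorization of polynomials shows
that $f$ is a multiple of $\bar g$ or of $\bar f$. In the second case
both $f$ and $g$ are multiples of real linear forms. These must be
proportional, since $fg$ does not change sign. So $f=\theta\bar g$ in
both cases, and $\theta|g|^2\ge0$ gives $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
A standard family clearly has both other properties. Conversely, let
$V\otimes W$ be unbroken, with $W=V$ or $W=\Sym(3)$. Then $V$ is
unbroken. We work in a basis where $A=\diag(a_1,\ldots,a_n)$ and
$a_1<\cdots<a_n$. Lemma~\ref{pert} with $K=A-a_p$ shows that all
members of $V$ have real diagonal entries. In both cases $W$ contains
a matrix $A'=\diag(t_1,t_2,\ldots)$ with distinct real entries, and a
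matrix $B'$ with real diagonal and nonzero off-diagonal entries.

The points $(a_p,B_{pp})$ of the plane are not all collinear. Call a
triple of indices good if its three points are not collinear. Every
pair of indices lies in a good triple.

{\em Step 1: isolating three levels.} Fix a good triple $J$ and a
bijection $\sigma:J\to\{1,2,3\}$. There is a real M\"obius map
$\varphi(x)=(\alpha x+\beta)/(\gamma x+\delta)$ with
$\varphi(a_p)=t_{\sigma(p)}$ for $p\in J$. The kernel of the real
diagonal matrix
\[
K_1=(\alpha A+\beta)\otimes I-(\gamma A+\delta)\otimes A'
\]
is spanned by the product vectors $|l,r\rangle$ with
$\varphi(a_l)=t_r$. They can be written as $|l,\sigma(l)\rangle$,
$l\in J'$, where $J'\supset J$ and $\sigma$ has been extended
injectively. By Lemma~\ref{pert} the effective family on this kernel
is unbroken.

We must still remove the accidental resonances $l\in J'\setminus J$.
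As $J$ is good, for each $p\in J$ there is a unique real combination
$E_p$ of $I$, $A$ and $B$ with $(E_p)_{qq}=\delta_{pq}$ for $q\in J$.
Uniqueness gives $\sum_pE_p=I$. As $\sigma$ is injective, the
effective matrices of $E_p\otimes I$ and $E_p\otimes A'$ are
diagonal. In particular, for real $c_p$,
\[
K_2=\sum_{p\in J}c_p\bigl(E_p\otimes(A'-t_{\sigma(p)})\bigr)_\eff
\]
is diagonal, with the real entries
$\sum_pc_p(E_p)_{ll}(t_{\sigma(l)}-t_{\sigma(p)})$. These vanish for
$l\in J$. For $l\notin J$ they are nonzero linear functions of the
$c_p$, because $\sum_p(E_p)_{ll}=1$. For suitable $c_p$ the kernel of
$K_2$ is therefore spanned by the three vectors labelled by $J$. On
them the matrices $E_p\otimes I$ produce every real diagonal. A second
use of Lemma~\ref{pert} now shows that, for every $C\in V$, the
$3\times3$ matrix with the off-diagonal entries
\begin{equation}\label{m}
m_{pq}=C_{pq}\,B'_{\sigma(p)\sigma(q)}\,,\qquad p,q\in J,
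\end{equation}
has real spectrum for every real diagonal.

{\em Step 2: pairs.} The matrices $C\in V$ with no vanishing
off-diagonal entry are dense in $V$. For such $C$,
Lemma~\ref{three}(i) applied to (\ref{m}) gives
$C_{pq}C_{qp}B'_{12}B'_{21}>0$ for all $p\ne q$. So all products
$C_{pq}C_{qp}$ have the same argument. The lowest eigenvalue of
$A+\varepsilon C$ is
\[
a_1+\varepsilon C_{11}
-\varepsilon^2\sum_{q>1}\frac{C_{1q}C_{q1}}{a_q-a_1}
+O(\varepsilon^3).
\]
On a real linear space of matrices with real spectra the lowest
eigenvalue is a concave function \cite{Lax,Garding}. The common
argument is therefore zero. By density $C_{pq}C_{qp}\ge0$ on all of
$V$, and Lemma~\ref{three}(ii) yields constants
$\theta_{pq}=1/\theta_{qp}>0$ such that
\begin{equation}\label{theta}
C_{pq}=\theta_{pq}\,\overline{C_{qp}}\qquad\mbox{for all }C\in V .
\end{equation}

{\em Step 3: triangles.} Put
$h(i,j,k)=\theta_{ij}\theta_{jk}\theta_{ki}$ and
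\[
h'=|B'_{12}B'_{23}B'_{31}|\,/\,|B'_{21}B'_{32}B'_{13}| .
\]
For a good triple, Lemma~\ref{three}(i) gives $hh'=1$ if $\sigma$
sends $(i,j,k)$ to $(1,2,3)$, and $h/h'=1$ if it sends $(i,j,k)$ to
$(1,3,2)$. Hence $h=1$. For a collinear triple choose an index $l$
whose point lies off the line. Then
$h(i,j,k)=h(i,j,l)\,h(j,k,l)\,h(k,i,l)=1$ as well. With
$\theta_{11}=1$ we conclude that
$\theta_{pq}=\theta_{1q}/\theta_{1p}$. By (\ref{theta}),
$\Theta=\diag(\theta_{11},\ldots,\theta_{1n})$ is a common metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
If $\Theta$ is a common metric, then $\Theta\otimes I$ is a metric for
every $\lambda H_0\otimes I+M$, and the supremum is finite.

For the converse we may assume, after a similarity transformation,
that $H_0$ is self-adjoint. Let $\kappa$ be the supremum. For distinct
$i,j,k$ the kernel of $K=H_0\otimes I-I\otimes\diag(a_i,a_j,a_k)$ is
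spanned by $|i,1\rangle$, $|j,2\rangle$ and $|k,3\rangle$. By
Lemma~\ref{pert}, every effective matrix $m$ obeys
$\|e^{\ii tm}\|\le\kappa$ for all real $t$, and so is
quasi-Hermitian. Taking $M=B\otimes\diag(1,0,0)$ we see that $B_{ii}$
is real. Using the other elementary symmetric matrices, we obtain
every $m$ which has a real diagonal and in which each pair of
opposite entries equals $(B_{pq},B_{qp})$ for its own
$B\in{\cal B}$.

First keep only one such pair. Then either $B_{pq}=B_{qp}=0$, or
$B_{pq}B_{qp}=\omega^2$ with $\omega>0$. In the latter case the
nonzero $2\times2$ block satisfies $e^{\ii tm}=\ii m/\omega$ at
$t=\pi/(2\omega)$. Hence
$\kappa^{-2}\le|B_{pq}/B_{qp}|\le\kappa^2$. For every pair of levels
coupled by ${\cal B}$, Lemma~\ref{three}(ii) thus gives
$B_{pq}=\theta_{pq}\overline{B_{qp}}$ on ${\cal B}$, with
$\kappa^{-2}\le\theta_{pq}\le\kappa^2$.

Level $1$ is coupled to all the others. If $p,q\ne1$ are coupled,
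Lemma~\ref{three}(i) for the triple $(1,p,q)$ gives
$\theta_{pq}=\theta_{1q}/\theta_{1p}$. The operator
$\Theta=\diag(1,\theta_{12},\theta_{13},\ldots)$ therefore satisfies
$\Theta B=B^\dagger\Theta$ for all $B\in{\cal B}$. It commutes with
$H_0$ and lies between $\kappa^{-2}I$ and $\kappa^2I$.
\end{proof}

\section{What remains of the non-stationary freedom\label{limits}}

We now show that the composites cannot be dispensed with. First, the
number two in Theorem~\ref{two} is optimal. In the spirit of the
examples of \cite{Lax,Oshime}, let $V$ be spanned by $I$ and
\[
A=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}\varepsilon&1&\varepsilon\\1&0&1\\
2\varepsilon&1&0\end{pmatrix}.
\]
At $\varepsilon=0$ the eigenvalues of $xA+yB$ are $0$ and
$\pm\sqrt{x^2+2y^2}$. The matrices are real, so for small
$\varepsilon>0$ the eigenvalues remain real and simple on the circle
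$x^2+y^2=1$. The family is then uniform and generic. It is not
standard: every metric for $A$ is diagonal, and a diagonal metric for
$B$ would require $B_{12}B_{23}B_{31}=B_{21}B_{32}B_{13}$. By
Theorem~\ref{two}, two suitably coupled copies have complex energies.

An isolated system can even differ from all standard ones in its
energies. The construction below combines two known tools. One is the
linearization of forms by generalized Clifford algebras \cite{BH}.
The other is the sum-of-squares obstruction to Hermitian
determinantal representations \cite{NPT,HK}; hyperbolic polynomials
with no such representation of any power were first found in
\cite{Branden}.

\begin{proposition}\label{extension}
There is a matrix $H(x)$, linear in $x\in\mathbb{R}^4$, whose values
span with $I$ a uniform family and have a metric depending smoothly on
$x\ne0$, with the following property. No bounded self-adjoint
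operators $h_j$ on a nonzero Hilbert space are such that the spectrum
of $h(x)=\sum_jx_jh_j$ lies in that of $H(x)$ for all $x$.
\end{proposition}

\begin{proof}
The quartic
$Q=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2+x_4^4-4x_1x_2x_3x_4$
is nonnegative, but it is not a sum of squares of quadratic forms
\cite{CL}. Such sums form a closed cone. For small
$c,\varepsilon>0$ the form $f=c\,(Q+\varepsilon|x|^4)$ is therefore
not a sum of squares, and $0<f(x)<|x|^4$ for $x\ne0$. For such $x$ the
polynomial $p(E,x)=(E^2-|x|^2)^2-f(x)$ has the four distinct real
roots
\begin{equation}\label{levels}
E=\pm\sqrt{|x|^2\pm\sqrt{f(x)}}\;.
\end{equation}

Write $p$ as a sum of $r$ monomials, each a product of four linear
forms in $(E,x)$. Let $C_j$ be the $4\times4$ cyclic shift weighted by
the factors of the $j$-th monomial. Then $C_j^4$ is this monomial
times $I$, and $DC_j=\ii C_jD$ for $D=\diag(1,\ii,-1,-\ii)$. The
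matrices $L_j=D^{\otimes(j-1)}\otimes C_j\otimes I^{\otimes(r-j)}$
obey $L_kL_j=\ii L_jL_k$ for $j<k$. Since $YX=\ii XY$ implies
$(X+Y)^4=X^4+Y^4$, their sum $L$ satisfies $L^4=p\,I$.

The coefficient $\Lambda$ of $E$ in $L$ has $\Lambda^4=I$. We can thus
write $L=\Lambda(E-H(x))$ with $H(x)$ linear in $x$. Now
$p(E,x)(E-H(x))^{-1}=L^3\Lambda$ is a polynomial in $E$, and $L$ is
singular exactly when $p=0$. So for $x\neq0$ the matrix $H(x)$ is
diagonalizable with the spectrum (\ref{levels}). Its spectral
projectors $P_k(x)$ are smooth and positively homogeneous of degree
zero. Hence $\sum_kP_k^\dagger P_k$ is a smooth metric with uniform
bounds.

If $h(x)$ existed, the spectral theorem would give
$(h(x)^2-|x|^2)^2=f(x)I$. For a unit vector $\psi$ we would get
$f(x)=\|(h(x)^2-|x|^2)\psi\|^2$. The vector on the right is quadratic
in $x$ and stays in a finite-dimensional subspace. This would make
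$f$ a sum of squares.
\end{proof}

There is no conflict with \cite{Reply}. Each $H(x)$ is similar to a
Hermitian matrix, but the latter cannot be chosen linear in the
controls. By Theorem~\ref{main}(a), some Hamiltonian of $N$ copies of
this system has a non-real eigenvalue.

Finally, without genericity no standard probe of fixed size can take
the place of the copies.

\begin{proposition}\label{noprobe}
For every $k$ there is a non-standard family $V$ such that
$V\otimes\Herm(k)$ is uniform.
\end{proposition}

\begin{proof}
Take $g=k^2+1$ fermionic modes and put $\gamma_j=c_j+c_j^\dagger$. Let
$|0\rangle$ be the vacuum and
$|F\rangle=\gamma_1\cdots\gamma_g|0\rangle$ the filled state. Let $V$
be spanned by $I$, the $\gamma_j$ and
\[
B=2\,|F\rangle\langle0|+\tfrac12\,|0\rangle\langle F| .
\]
A common metric $\Theta$ would commute with the Hermitian unitaries
$\gamma_j$, so that
$\langle F|\Theta|F\rangle=\langle0|\Theta|0\rangle$. But
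$\Theta B=B^\dagger\Theta$ gives
$2\langle F|\Theta|F\rangle=\frac12\langle0|\Theta|0\rangle$. Hence
$V$ is not standard.

Now let $M=I\otimes X_0+\sum_{j=1}^g\gamma_j\otimes X_j+B\otimes X$
with coefficients in $\Herm(k)$. Since $g>k^2$, there is a real unit
vector $\xi$ with $\sum_j\xi_jX_j=0$. Let $\nu$ be the occupation
number of the mode $\sum_j\xi_jc_j$. Completing $\xi$ to an
orthonormal basis of $\mathbb{R}^g$, we see that
$\sum_j\gamma_j\otimes X_j$ involves only the other modes. It
therefore commutes with $\nu\otimes I$. Moreover
$2^{-\nu}B\,2^{\nu}=|F\rangle\langle0|+|0\rangle\langle F|$ is
Hermitian. Thus $4^{-\nu}\otimes I$ is a metric for $M$, and it lies
between $I/4$ and $I$.
\end{proof}

\section{Conclusions}

The question raised in \cite{Comment} was whether a variable metric
can extend standard quantum theory. In section \ref{results} we posed
it for linear families of Hamiltonians composed by the tensor
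product. Sections \ref{method} and \ref{limits} showed that in this
setting

\begin{itemize}
\item an isolated finite system can go beyond the standard theory, in
the sense that its energies, as functions of linear controls, belong
to no self-adjoint model;

\item no such extension survives composition. Real energies for
$4\lceil\log_2n\rceil+5$ copies force Hermitian spectra, and together
with irreducibility or uniformity they force a single constant metric.
For generic systems two copies are enough;

\item the same rigidity holds for unbounded quasi-Hermitian
Hamiltonians with simple discrete spectrum and bounded controls, if
one level is coupled to all the others and the joint evolution with a
three-level probe is uniformly bounded.
\end{itemize}

Two questions are not settled here. We do not know whether a number
of copies independent of $n$ suffices for all non-generic families.
Theorem~\ref{infinite} also says nothing about the Hamiltonians which
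have no bounded and boundedly invertible metric of their own, such as
the imaginary cubic oscillator \cite{Siegl}.

\section*{Data availability statement}

The work is purely theoretical and uses no data.

\end{document}
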